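\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Uniqueness for the Benjamin-Ono equation\\ in the full subcritical range}
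\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all data in $H^s(\R)$, $s>-\frac12$, we show that the Benjamin-Ono flow solves the equation in the sense of distributions, and that it is the only solution in a linear space of conormal type. This space contains the linear flow and its definition involves no gauge transform. A uniqueness class of this kind was known for $s>0$, and $-\frac12$ is the scaling exponent. We also prove uniqueness of solutions which are uniformly locally $L^3$ in space-time. As a consequence, weak $L^2$ solutions with the local smoothing property are strong.
\end{abstract}

\section{Introduction}
This paper concerns real-valued solutions of
\begin{equation}\label{bo}
\BO(u):=\partial_tu-H\partial_x^2u+\partial_x(u^2)=0,\qquad u|_{t=0}=u_0,\qquad (t,x)\in\R^2,
\end{equation}
where the Hilbert transform $H$ is the multiplier $-i\operatorname{sgn}\xi$. We write $\Lambda=H\partial_x=|D_x|$. The function $-2u(t,-x)$ solves the equation in the normalization of \cite{BP}.

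The equation was introduced by Benjamin \cite{B} and Ono \cite{O} as a model for internal waves. Its flow is not $C^2$ on any Sobolev space (Molinet, Saut and Tzvetkov \cite{MST}), so it cannot be solved by direct iteration. Using a gauge transform, Tao \cite{Tao} proved well-posedness in $H^1$. Burq and Planchon \cite{BP} reached $s>\frac14$ and sketched existence for $s>0$, and Ionescu and Kenig \cite{IK} reached $L^2$; see also \cite{MP,IT}. Complete integrability then gave a continuous flow $S(t)$ on $H^s$ for all $s>-\frac12$. This is due to G\'erard, Kappeler and Topalov \cite{GKT} on the torus, and to Killip, Laurens and Vi\c san \cite{KLV} on the line. For $s<-\frac12$ the problem is ill-posed \cite{BL}.

Less is known about uniqueness. In \cite{IK,KLV} it holds among limits of smooth solutions. This leaves open whether a solution obtained in another way is given by the flow. For $s<0$ one must also ask whether the flow solves \eqref{bo} at all, since $u^2$ is not defined on $H^s$. Burq and Planchon proved uniqueness in a linear space containing the linear flow for $s>\frac14$. They outlined a proof for $s>\frac3{20}$, and showed that weak $H^{1/2}$ solutions are strong. Molinet and Pilod \cite{MP} obtained uniqueness in $L^\infty_tH^s\cap L^4_tW^{s,4}$ for $s>0$; at $s=0$ they need a further condition on the gauge transform of the solution. Unconditional uniqueness was proved for $s>\frac14$ in \cite{MP}, and for $s>3-\sqrt{33}/2\approx0.128$ by Mosincat and Pilod \cite{MoP}.

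We cover the whole range $s>-\frac12$ with a single linear space $Z$, defined in Section \ref{sec:results}. It is a uniformly local conormal (Bourgain) space in which the block of highest modulation is measured in $L^3$ instead of $L^2$. It contains $X^{s,1/2}$ and the free waves with data in $H^s$, for every $s>-\frac12$.

\begin{theorem}\label{th:main}
Let $s>-\frac12$ and $u_0\in H^s(\R)$. Then \eqref{bo} has exactly one distributional solution in $C(\R;H^s)\cap Z$, namely $S(t)u_0$. Uniqueness holds on every time interval, also among solutions which are only weakly continuous in $H^s$, and it remains true with $L^3_\ul(\R^2)$ in place of $Z$. In particular, weak $L^2$ solutions which satisfy the local smoothing estimate are strong.
\end{theorem}

The proof contains no energy estimate for the difference of two solutions. Its steps are as follows.
\begin{itemize}
\item Our gauge is the transformation of Bock and Kruskal \cite{BK}. It was shown in \cite{KLV} that it is defined on $H^s$, that it can be expressed through the Lax operator, and that the transformed equation makes sense at this regularity. We call $u$ \emph{admissible} if the transformed equation holds. A similar notion was used for KdV in \cite{KMV}.
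\item Admissible functions are determined by their data. Indeed, the Lax operator produces a transport equation whose nonlinearity is triangular in the Fourier variable. The same structure lies behind G\'erard's explicit formula \cite{G}, which we do not use.
\item To pass from \eqref{bo} to the transformed equation we need a chain rule. If $u\in L^3$, mollification suffices, as in the argument of Constantin, E and Titi \cite{CET}. In general we need better approximate solutions, whose error is the derivative of a function small in $L^2$.
\item To build them, we solve for the part of $u$ away from the characteristic set in terms of the part near it. The remaining nonlinearity satisfies multilinear estimates down to the scaling exponent. This uses a cancellation between the second harmonic and the mean flow generated by a wave packet. The cancellation is familiar in formal asymptotics, where it explains why the envelope equation has a derivative nonlinearity (see \cite{P}).
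\item The same estimates show that the flow belongs to $Z$, once it is known to satisfy local smoothing. We obtain this from a microscopic conservation law, as Killip and Vi\c san \cite{KV} did for KdV.
\end{itemize}
Both of our classes require local bounds which are uniform in $x$. We do not address unconditional uniqueness.

\section{Statement of results}\label{sec:results}
We take the following facts from the literature. For $u_0\in H^\infty$ there is a unique global smooth solution $S(t)u_0$, and all its Sobolev norms are bounded in time (\cite{ABFS} and the conservation laws). For $s>-\frac12$ the solution map extends continuously from $H^s$ to $C([-T,T];H^s)$, for all $T$ \cite[Theorem 1.1]{KLV}. For $-\frac12<s<0$,
\begin{equation}\label{talbut}
\sup_{t\in\R}\|S(t)u_0\|_{H^s}\lesssim(1+\|u_0\|_{H^s})^{C(s)}\|u_0\|_{H^s}
\end{equation}
(\cite{Tal}, \cite[Theorem 1.2]{KLV}). Since Theorem \ref{th:main} for one $s$ implies it for all larger $s$, we assume from now on that
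\[
-\tfrac12<s<0,\qquad \nu=s+\tfrac12 .
\]
The equation is invariant under $u\mapsto u^{[\lambda]}=\lambda u(\lambda^2t,\lambda x)$, and
\begin{equation}\label{scaling}
\|\lambda f(\lambda\,\cdot)\|_{H^s}\le\lambda^\nu\|f\|_{H^s},\qquad 0<\lambda\le1 .
\end{equation}

\begin{definition}
A \emph{weak solution} on an interval $I$ is a bounded, weakly continuous map $u:I\to H^s$ which belongs to $L^2_\loc(\mathring I\times\R)$ and satisfies $\BO(u)=0$ there in the sense of distributions.
\end{definition}

The norm of $L^p_\ul$ is the supremum of the $L^p$ norms over unit squares of $\R^2$. The space $H^s_\ul(\R)$ is defined likewise with smooth cutoffs, and \eqref{scaling} holds in it up to a constant. Convolution with a finite measure is bounded on these spaces. A multiplier whose symbol is bounded together with all its derivatives is bounded on $L^2_\ul$. Bernstein and Strichartz inequalities for the blocks below carry over to these norms, on multiplying by a cutoff with compact spectrum.

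Fix an even $\psi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $\varrho=(\tau^2+\xi^4)^{1/4}$. The letters $K,L,M,N,R$ denote dyadic numbers $\ge1$. Let $\Delta_{\le N}$, $P_{\le K}$, $Q_{\le L}$ be the multipliers
\[
\psi(\varrho/N),\qquad\psi(\xi/K),\qquad\psi\big((\tau-\xi|\xi|)/L\big).
\]
Set $u_N=\Delta_Nu=(\Delta_{\le N}-\Delta_{\le N/2})u$, with $\Delta_1=\Delta_{\le1}$, and define $P_K$ in the same way. Given a dyadic $\theta\le2^{-10}$, we split $u_N$ according to the modulation $L$, for $N\le L\le\theta N^2$:
\[
u_{N,N}=Q_{\le N}u_N,\qquad u_{N,L}=(Q_{\le L}-Q_{\le L/2})u_N\ \ (L>N),\qquad u_N^\sharp=u_N-\sum_Lu_{N,L}.
\]
If $N<1/\theta$ there is no such $L$, and $u^\sharp_N=u_N$.

\begin{definition}
The space $Z^s_\theta$ is defined by the norm
\[
\|u\|_{Z^s_\theta}=\sup_NN^s\Big(\sup_{N\le L\le\theta N^2}L^{\frac12}\|u_{N,L}\|_{L^2_\ul}+N^{\frac12}\|u_N^\sharp\|_{L^3_\ul}\Big).
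\]
We set $Z^s=\bigcup_\theta Z^s_\theta$ and $Z=\bigcup_{s>-1/2}Z^s$.
\end{definition}

By Bernstein's inequality $\|f_N\|_{L^3}\lesssim N^{1/2}\|f_N\|_{L^2}$, these spaces increase as $\theta$ decreases. So $Z$ is a linear space. We have $\|u_N\|_{L^2_\ul}\lesssim N^{-\nu}\|u\|_{Z^s_\theta}$, hence $Z\subset L^2_\ul$. The bound on $u_{N,N}$ is Kato's smoothing estimate, so free waves with data in $H^s$ belong to $Z^s$. The same estimate and Bernstein's inequality give $X^{s,1/2}\subset Z^{s'}$ for $s'<s$, where $\|u\|_{X^{s,b}}=\|\langle\xi\rangle^s\langle\tau-\xi|\xi|\rangle^b\hat u\|_{L^2}$.

Theorem \ref{th:main} is contained in the next three statements.

\begin{theorem}\label{th:ex}
Let $u_0\in H^s$. Then $u=S(t)u_0$ is a weak solution on $\R$. It satisfies
\[
\sup_KK^{s+\frac12}\|P_Ku\|_{L^2_\ul}<\infty,
\]
and it belongs to $Z^{s'}$ for every $s'<s$. If $s>-\frac14$, it also belongs to $L^3_\ul$.
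\end{theorem}

\begin{theorem}\label{th:un}
Let $u$ be a weak solution on $[0,T]$ such that $\chi(t)u\in Z$ for all $\chi\in C_c^\infty(0,T)$. Then $u(t)=S(t)u(0)$.
\end{theorem}

\begin{theorem}\label{th:L3}
The same conclusion holds if instead $\chi(t)u\in L^3_\ul$ for all $\chi\in C_c^\infty(0,T)$.
\end{theorem}

Theorem \ref{th:un} covers the conormal uniqueness classes of \cite{BP}, and Theorem \ref{th:L3} covers the classes of \cite{MP}. We close this section with two properties of $Z^s$.

\begin{lemma}\label{lem:Z}
Let $u\in Z^s_\theta\cap L^\infty(\R;H^s)$.
\begin{itemize}
\item[(i)] If $\chi$ has bounded variation on $\R$, then $\chi(t)u\in Z^s$.
\item[(ii)] We have $\|u^{[2]}\|_{Z^s_\theta}\lesssim\|u\|_{Z^s_\theta}$, and $\|u^{[\lambda]}\|_{Z^s_\theta}\to0$ as $\lambda=2^{-j}\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We use $\theta'=2^{-10}\theta$. Bounded frequencies $N$ are controlled by the $L^\infty H^s$ norm. To estimate the block $(N,L)$ of $\chi u$, where $L=\theta'N^2$ for the block $\sharp$, write $\chi=\chi_1+\chi_2$ with $\chi_1=\psi(16D_t/L)\chi$. Since $\|\chi_2\|_{L^2}\lesssim L^{-1/2}$, the contribution of $\chi_2$ is bounded in $L^2$ by $L^{-1/2}\|P_{\le2N}u\|_{L^\infty L^2}\lesssim L^{-1/2}N^{-s}$. This suffices, using Bernstein's inequality for the block $\sharp$. The function $\chi_1$ is bounded. Its contribution involves only blocks $u_{N',L'}$ with $N'\sim N$ and $L'\sim L$ and, for the block $\sharp$, also $u^\sharp_{N'}$.

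(ii) Scaling by $2$ sends $(N,L)$ to $(2N,4L)$, and the two lowest new blocks are bounded multipliers applied to the old lowest block. This gives the first claim. For the second, frequencies $N<1/\theta$ are handled by \eqref{scaling}. Otherwise let $M=N/\lambda$. By a change of variables, the blocks $\sharp$ and $L>N$ of $u^{[\lambda]}$ contribute $O(\lambda^\nu)$ to the norm. The block $L=N$ comes from the $j+1$ blocks $u_{M,L}$ with $M\le L\le M/\lambda$. For fixed $\tau$, the spectrum of $u_{M,L}$ has measure $O(L/M)$ in $\xi$, so
\[
\sup_{x,t_0}\|u_{M,L}(\cdot,x)\|_{L^2(t_0,t_0+1)}\lesssim(L/M)^{\frac12}\|u_{M,L}\|_{L^2_\ul}\lesssim M^{-\nu}.
\]
As $L^\infty_xL^2_t$ is scale invariant, this block contributes $O((j+1)\lambda^\nu)$.
\end{proof}

\section{The Bock-Kruskal gauge}\label{sec:gauge}
Write $\delta_yf(x)=f(x+y)-f(x)$. The formula $\Lambda f=-\frac1\pi\,\mathrm{p.v.}\int y^{-2}\delta_yf\,dy$ defines $\Lambda$ on uniformly local spaces. For $\kappa\ge1$ and real $v$, let
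\[
\cU_\kappa(v)=\tfrac12\Lambda v+\tfrac12e^{-v}\Lambda e^v+\kappa(1-e^{-v}).
\]
This is the transformation of \cite{BK}, whose unknown is $\kappa(e^v-1)$. Let $\Pi$ be the projection on positive frequencies, $u_+=\Pi u$ and $H^s_+=\Pi H^s$. The Lax operator is $\cL f=-if_x-\Pi(uf)$. The algebra in the next two lemmas comes from \cite{BK,KLV}. We include proofs because we need uniformly local versions. Throughout, $\e_*=\e_*(s)>0$ is a sufficiently small constant.

\begin{lemma}\label{lem:gauge}
If $\|u\|_{H^s_\ul}\lesssim\e_*$, the equation $\cU_1(v)=u$ has a unique small solution $v\in H^{s+1}_\ul$. It depends analytically on $u$. If $u^n\to u$ in $\mathcal D'$ within this ball, then $v^n\to v$ locally uniformly.

Define $v_\kappa$ by $\cU_1(v_\kappa(\cdot/\kappa))=\kappa^{-1}u(\cdot/\kappa)$, so that $\cU_\kappa(v_\kappa)=u$. If $\|u\|_{H^s}\le\e\le\e_*$, then
\begin{gather}
v_\kappa=\log|1+m_\kappa|^2,\qquad\text{where }m_\kappa=(\cL+\kappa)^{-1}u_+\in H^{s+1}_+,\label{vm}\\
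\|v_\kappa\|_{L^\infty}+\|v_\kappa\|_{\dot H^{1/2}}+\kappa^{\frac12}\|v_\kappa\|_{L^2}\lesssim\e\kappa^{-\nu},\qquad\|v_\kappa\|_{C^\nu}\lesssim\e.\label{vbounds}
\end{gather}
\end{lemma}

\begin{proof}
Since $s>-\frac12$, the space $H^{s+1}$ is an algebra contained in $C^\nu$, and it acts on $H^s$ by multiplication. So $\cU_1:H^{s+1}_\ul\to H^s_\ul$ is analytic. Its differential at $0$ is the isomorphism $1+\Lambda$, and the inverse function theorem applies. If $u^n\to u$, every subsequence of $v^n$ has a further subsequence which converges in $H^{s'+1}_\loc$, $-\frac12<s'<s$. The limit is a small solution of $\cU_1(v)=u$, so it is $v$.

By scaling and density, it is enough to prove \eqref{vm} for $\kappa=1$ and $u\in H^\infty$. A Neumann series gives $\|m\|_{H^{s+1}}\lesssim\e$. Let $\phi=\log(1+m)\in H^{s+1}_+$, $v=\phi+\bar\phi$ and $\rho=e^v$. The function $(-i\partial_x+1-u)(1+m)-1$ belongs to $L^2$ and has only negative frequencies. Multiplying by $1+\bar m$, we see that the same is true of $h=\rho(-i\phi_x+1-u)-1$. Hence $\operatorname{Re}h=H\operatorname{Im}h=-\frac12\Lambda\rho$. Since $\operatorname{Re}(-i\phi_x)=\frac12\Lambda v$, this says $u=\cU_1(v)$. Finally $\|v\|_{H^{s+1}}\lesssim\|u\|_{H^s}$, and \eqref{scaling} gives \eqref{vbounds}.
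\end{proof}

When $u=\cU_\kappa(v)$ we set
\begin{gather}
\Gamma=\Lambda v-e^{-v}\Lambda e^v=\frac1\pi\int\frac{e^{\delta_yv}-1-\delta_yv}{y^2}\,dy\sim\int\frac{(\delta_yv)^2}{y^2}\,dy,\label{Gamma}\\
\cE=(\Lambda+\kappa)v-u=\kappa(v-1+e^{-v})+\tfrac12\Gamma .\label{E}
\end{gather}
For $|y|\le1$, bound one factor $\delta_yv$ by the H\"older norm and the other by an integral of $|v_x|$. This gives
\begin{equation}\label{Gammabound}
0\le\Gamma\lesssim\|v\|_{C^\nu}\Big(\big(|y|^{\nu-1}1_{|y|\le1}\big)*|v_x|+\|v\|_{L^\infty}\Big).
\end{equation}

The transformed equation is $\cR_\kappa(v)=0$, where
\[
\cR_\kappa(v)=v_t+\Lambda v_x+v_x\Lambda v+2\kappa v_x-2u_x,\qquad u=\cU_\kappa(v).
\]
The quadratic term is defined for every bounded $v$. Indeed, by antisymmetry of $H$,
\begin{equation}\label{kernel}
\int\varphi\,v_x\Lambda v\,dx=\iint\cK_\varphi(x,y)v(x)v(y)\,dx\,dy,\qquad\cK_\varphi=\frac1{2\pi}\partial_x\partial_y\frac{\varphi(x)-\varphi(y)}{x-y}.
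\end{equation}
Here $|\cK_\varphi|\lesssim\langle x-y\rangle^{-2}$ if $\varphi\in C_b^\infty$, and $\cK_\varphi\in L^1(\R^2)$ if $\varphi\in C_c^\infty$. With $\rho=e^v$, we also introduce the symmetric operator
\begin{equation}\label{A}
A_vk=\rho\,d\cU_\kappa(v)k=\kappa k+\tfrac12\big(\rho\Lambda k+\Lambda(\rho k)-k\Lambda\rho\big)=\kappa k+\rho\Lambda k-\frac1{2\pi}\int\frac{\delta_y\rho\,\delta_yk}{y^2}\,dy .
\end{equation}

\begin{lemma}\label{lem:identity}
If $v(t,x)\in C_b^\infty$ and $u=\cU_\kappa(v)$, then $A_v\cR_\kappa(v)=e^v\,\BO(u)$.
\end{lemma}

\begin{proof}
Let $p=\Lambda v+2\kappa$ and $q=e^{-v}(\Lambda\rho-2\kappa)$. Then $2u=p+q$ and $\cR_\kappa(v)=v_t-V$, where $V=q_x-pv_x$. We must show that $d\cU_\kappa(v)V=\Lambda u_x-(u^2)_x$. We use Cotlar's identity
\[
\Lambda(f_x\Lambda g+g_x\Lambda f)=\partial_x(\Lambda f\,\Lambda g-f_xg_x),
\]
which extends to $C_b^\infty$ by truncation. Since
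\[
V=2u_x-p_x-pv_x,\qquad\rho V=\Lambda\rho_x-(v_x\Lambda\rho+\rho_x\Lambda v)+2\kappa(v-\rho)_x,
\]
it gives
\begin{equation}\label{LV}
\Lambda V=2\Lambda u_x+v_{xxx}+v_xv_{xx}-pp_x,\qquad\Lambda(\rho V)=-\partial_x\big(\rho(v_{xx}+pq)\big).
\end{equation}
Therefore
\[
2\,d\cU_\kappa(v)V=\Lambda V+e^{-v}\Lambda(\rho V)-qV=2\Lambda u_x-pp_x-(pq)_x-qq_x=2\Lambda u_x-2(u^2)_x.\qedhere
\]
\end{proof}

The map $u\mapsto v_\kappa$ is analytic and commutes with translations. Hence $u\in C_b^\infty$ implies $v_\kappa\in C_b^\infty$.

\begin{definition}
A weakly continuous map $u:I\to H^s$ with $\sup_I\|u\|_{H^s}\le\e_*$ is \emph{admissible} if $\cR_\kappa(v_\kappa)=0$ in $\mathcal D'(\mathring I\times\R)$ for all $\kappa\ge1$.
\end{definition}

Small smooth solutions are admissible, by Lemma \ref{lem:identity} and the invertibility of $d\cU_\kappa(v)$. Passing to the limit with \eqref{talbut} and \eqref{kernel}, we see that $S(t)u_0$ is admissible whenever $u_0$ is small enough in $H^s$.

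\section{Existence}\label{sec:ex}
\subsection{Local smoothing}
\begin{proposition}\label{prop:smoothing}
Let $u$ be an $H^\infty$ solution with $\sup_t\|u\|_{H^s}\le\e\le\e_*$. Then $\|P_Ku\|_{L^2_\ul}\lesssim\e K^{-\nu}$ for all $K$.
\end{proposition}

\begin{proof}
Let $v=v_\kappa$. We compute $\cE_t=(\Lambda+\kappa)V-u_t$ by \eqref{LV}, and substitute $u=(\Lambda+\kappa)v-\cE$ in the linear terms. This gives
\[
\cE_t=\partial_x(J-\Lambda\cE)-\kappa v_x\Lambda v,\qquad J=u^2-\tfrac12(\Lambda v)^2+\tfrac12v_x^2-2\kappa\cE .
\]
We test against $\chi=\arctan(x-x_0)$ on a unit time interval. By \eqref{vbounds} and \eqref{Gamma}, $\|\cE\|_{L^1_x}+\kappa\|v\|_{L^2_x}^2\lesssim\e^2\kappa^{-2\nu}$. Using \eqref{kernel} for the last term, we obtain
\begin{equation}\label{flux}
\int_{t_0}^{t_0+1}\!\!\int\chi'J\,dx\,dt\lesssim\e^2\kappa^{-2\nu}.
\end{equation}
Let $z=1-e^{-v}$, so that $u=\Lambda v-\frac12\Gamma+\kappa z$. Then
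\[
J=\tfrac12v_x^2+\tfrac12(\Lambda v-\Gamma)^2-\tfrac14\Gamma^2+\kappa\big(2z\Lambda v-(1+z)\Gamma\big)+\kappa^2\big(z^2-2(v-z)\big).
\]
The last term is $O(\kappa^2|v|^3)$. Moreover
\[
z\Lambda v-\Lambda(v-z)=\frac{e^{-v}}\pi\int\frac{e^{-\delta_yv}-1+\delta_yv}{y^2}\,dy=(1+O(\e))\Gamma,
\]
and $\kappa|\int\chi'\Lambda(v-z)\,dx|\lesssim\kappa\|v\|_{L^2_x}^2$. Set $\Theta=\|v_x\|_{L^2_\ul}^2+\kappa\|\Gamma\|_{L^1_\ul}$, which is finite. Taking the supremum over $t_0$ and $x_0$ in \eqref{flux}, we get
\[
\Theta\lesssim\e^2\kappa^{-2\nu}+\|\Gamma\|_{L^2_\ul}^2+\kappa^2\|v\|_{L^3_\ul}^3 .
\]
By \eqref{Gammabound}, $\|\Gamma\|_{L^2_\ul}\lesssim\e(\Theta^{1/2}+\e\kappa^{-\nu})$. On a unit interval, $\|v\|_{L^3}^3\lesssim\|v\|_{L^2}^2\|v\|_{H^{1/2}}$ and $\|v\|_{H^{1/2}}^2\lesssim\int(\Gamma+v^2)$. Bounding one factor $\|v\|_{L^2}$ by \eqref{vbounds}, we find
\[
\kappa^2\|v\|_{L^3_\ul}^3\lesssim\e\kappa^{-\nu}\cdot\kappa\|v\|_{L^2_\ul}\cdot(\Theta^{\frac12}+\e\kappa^{-\nu}).
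\]
Hence
\begin{equation}\label{Theta}
\Theta\lesssim\e^2\kappa^{-2\nu}\big(1+\kappa^2\|v\|^2_{L^2_\ul}\big).
\end{equation}
For $\kappa=1$ this gives $\Theta\lesssim\e^2$, and so $\|u\|_{L^2_\ul}\lesssim\e$. For general $\kappa$, the operator $\kappa(\Lambda+\kappa)^{-1}$ is convolution with a probability measure. So \eqref{E} gives
\[
\kappa\|v\|_{L^2_\ul}\le\|u\|_{L^2_\ul}+\|\cE\|_{L^2_\ul}\lesssim\e+\e\kappa\|v\|_{L^2_\ul}+\e\Theta^{\frac12}.
\]
With \eqref{Theta} this yields $\Theta\lesssim\e^2\kappa^{-2\nu}$. Finally, take $\kappa=K\ge2$. Then
\[
\|P_Ku\|_{L^2_\ul}=\|P_K(\Lambda v+\kappa z-\tfrac12\Gamma)\|_{L^2_\ul}\lesssim\|v_x\|_{L^2_\ul}+\|z_x\|_{L^2_\ul}+\|\Gamma\|_{L^2_\ul}\lesssim\e K^{-\nu}.\qedhere
\]
\end{proof}

\subsection{Elimination of the non-characteristic part}
Let $\omega$ be a smooth real odd function equal to $\xi|\xi|$ for $|\xi|\ge1$. Let $\sigma=\tau-\omega(\xi)$, and let $\Box$ be the multiplier $i\sigma$. Then \eqref{bo} reads
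\[
\Box u+\partial_x(u^2)=\partial_x\cG u .
\]
Here $\cG$ has symbol $|\xi|-\omega(\xi)/\xi$, which is supported in $[-1,1]$, and its kernel is integrable. Given $\theta$, fix a dyadic $N_0\gg1/\theta$ and set
\[
\cP=\Delta_{\le N_0}+\sum_{N>N_0}Q_{\le N^2/N_0}\Delta_N .
\]
Let $\vartheta$ be its symbol. On $\supp\vartheta$ we have $\varrho\le2N_0$ or $|\sigma|\le20\xi^2/N_0$. On $\supp(1-\vartheta)$ we have $\varrho\ge N_0$ and $|\sigma|\sim\varrho^2$. Let $\cT$ be the multiplier with the smooth even symbol
\[
\cT(\tau,\xi)=(1-\vartheta)\,\xi/\sigma,\qquad\text{so that}\quad\Box\cT=(1-\cP)\partial_x .
\]
The kernel of $P_K\Delta_R\cT$ has $L^1$ norm $O(K/R^2)$. In particular $\cT$ has an integrable kernel.

Near the characteristic set we invert $\Box+\cD$, where $\cD=\langle D_x\rangle^{1+\gamma}$ and $\gamma>0$ is small. The norm adapted to this operator is
\[
\|u\|_{Y^\delta}=\sup_NN^\delta\Big(\sup_L\,(L/N+N^\gamma)^{\frac12}\|u_{N,L}\|_{L^2_\ul}+\|u_N^\sharp\|_{L^3_\ul}\Big).
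\]
We have $Z^s_\theta\subset Y^\delta\subset Z_\theta^{\delta-1/2}$ if $\delta+\gamma/2\le\nu$. As in Lemma \ref{lem:Z}, $\|u^{[2]}\|_{Y^\delta}\lesssim\|u\|_{Y^\delta}$. We use the following spaces of real functions.
\begin{itemize}
\item $W^\delta$ and $B^\delta$ consist of the elements of $Y^\delta$ with spectrum in $\supp\vartheta$ and in $\supp(1-\vartheta)$ respectively.
\item $E^\delta\subset B^\delta$ is defined by the stronger norm $\sup_{K,N}N^{1+\delta}K^{-1/2}\|P_Kc_N\|_{L^2_\ul}$.
\item $E_0^\delta$ consists of the elements of $E^\delta$ with spectrum in $\{|\xi|\le1\}$.
\end{itemize}
With $b=c-\cT(a^2)$, define
\begin{align*}
\Psi(a,b)&=-\cT(2ab+b^2),\\
\Phi(a,c,g)&=-(\Box+\cD)^{-1}\partial_x\cP\big[a^2+b^2-2a\,\cT\big((a+b)^2\big)+2ag\big],
\end{align*}
and consider the system
\begin{equation}\label{system}
a=h+\Phi(a,c,g),\qquad c=g+\Psi(a,b),\qquad b=c-\cT(a^2).
\end{equation}
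Let $u=a+b$. The last two equations say that $b=g-\cT(u^2)$, and then the bracket in $\Phi$ equals $u^2$. So \eqref{system} is equivalent to
\begin{equation}\label{system2}
(\Box+\cD)(a-h)+\partial_x\cP(u^2)=0,\qquad b=g-\cT(u^2).
\end{equation}
In particular, a weak solution $u\in Y^\delta$ on $\R$ gives a solution of \eqref{system} with
\begin{equation}\label{data}
a=\cP u,\qquad b=u-a,\qquad h=(\Box+\cD)^{-1}(\cD a+\partial_x\cP\cG u),\qquad g=\cT\cG u .
\end{equation}
On the block $(N,L)$, the operator $(\Box+\cD)^{-1}$ has norm $O((L+N^{1+\gamma})^{-1})$. Also $\cP\cG u$ has bounded spectrum. Hence, for $\delta\le1$,
\begin{equation}\label{linear}
\|h\|_{W^\delta}+\|g\|_{E^\delta}\lesssim\sup_NN^{\delta+\frac\gamma2}\|a_N\|_{L^2_\ul}+\|u\|_{L^2_\ul}.
\end{equation}
The following proposition is proved in the Appendix.

\begin{proposition}\label{prop:multi}
Let $0<\gamma<\delta<\frac12$ and $\e_0=\gamma\delta/200$. For every $d\ge\delta$, the maps
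\begin{gather*}
a\mapsto\cT(a^2):W^d\to B^{d+\e_0},\qquad\Psi:W^d\times B^d\to E^{d+\e_0},\\
\Phi:W^d\times E^d\times E_0^d\to W^{d+\e_0}
\end{gather*}
are continuous polynomials without constant or linear terms. Moreover
\begin{equation}\label{energy}
\|a+c-\cT(a^2)\|_{L^\infty_tH_\ul^{(\delta-1)/2}}\lesssim\|a\|_{W^\delta}+\|c\|_{E^\delta}+\|a\|_{W^\delta}^2 .
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{th:ex}}
Let $-\frac12<s'<s$, $\delta=s'+\frac12$ and $\theta=2^{-10}$. Choose $0<\gamma<\delta$ with $\delta+\gamma/2\le\nu$. Let $u$ be an $H^\infty$ solution with $\sup_t\|u\|_{H^s}\le\e$. By Proposition \ref{prop:smoothing}, the right side of \eqref{linear} is $O(\e)$. If $\|u\|_{Y^\delta}\le1$, we estimate in turn $c$, $b$ and $a$ from \eqref{system} by Proposition \ref{prop:multi}. This gives
\begin{equation}\label{apriori}
\|u\|_{Y^\delta}\le C\e+C\|u\|_{Y^\delta}^2 .
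\end{equation}
The same holds for each $u^{[\lambda]}$, $\lambda=2^{-j}$. By Lemma \ref{lem:Z}, $\|u^{[\lambda]}\|_{Y^\delta}\le2C\e$ for small $\lambda$. If this bound holds for some $\lambda\le\frac12$, then $\|u^{[2\lambda]}\|_{Y^\delta}\lesssim\e$. For small $\e$, \eqref{apriori} improves this to $\|u^{[2\lambda]}\|_{Y^\delta}\le2C\e$. By induction, $\|u\|_{Y^\delta}\le2C\e$.

Now let $u_0\in H^s$. By dyadic scaling and Lemma \ref{lem:Z}(ii), we may assume that it is small. Approximate it by small $H^\infty$ data. By \eqref{talbut}, the corresponding solutions satisfy Proposition \ref{prop:smoothing} and the $Y^\delta$ bound uniformly. They converge to $u=S(t)u_0$ in $C_\loc(\R;H^s)$, so both bounds pass to the limit. By Proposition \ref{prop:smoothing} they also converge in $L^2_\loc(\R^2)$. Thus $u$ is a weak solution.

Finally, Strichartz's inequality gives $\|u_{N,L}\|_{L^6_\ul}\lesssim L^{1/2}\|u_{N,L}\|_{L^2_\ul}\lesssim N^{-s'}$. Interpolating, $\|u_{N,L}\|_{L^3_\ul}\lesssim N^{-s'}L^{-1/4}$. This is summable over $L\ge N\ge1$ if $s'>-\frac14$. \qed

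\section{Uniqueness}\label{sec:un}
\subsection{Admissible functions are determined by their data}
\begin{proposition}\label{prop:adm}
Two admissible functions on an interval $I\ni0$ which agree at $t=0$ agree on $I$.
\end{proposition}

\begin{proof}
Let $u$ be admissible. By \eqref{vm}, $v_\kappa=\phi+\bar\phi$ with $\phi=\log(1+m_\kappa)\in H^{s+1}_+$. As observed in \cite{KLV}, the product of $f,g\in H^s_+$ is well defined, by
\[
\widehat{fg}(\xi)=\frac1{2\pi}\int_0^\xi\hat f(\eta)\hat g(\xi-\eta)\,d\eta .
\]
It is continuous with values in $H^{-2}$. By density, $v_x\Lambda v=-i\phi_x^2+i\bar\phi_x^2$ for $v=v_\kappa$. The function $v$ is weakly continuous in time by Lemma \ref{lem:gauge}, so its equation shows that it is Lipschitz from $I$ to $H^{-2}$. Applying $\Pi$, we get
\[
\phi_t=i\phi_{xx}+i\phi_x^2-2\kappa\phi_x+2\partial_xu_+ .
\]
All terms extend holomorphically to $\operatorname{Im}x>0$, where the ordinary chain rule applies to $e^\phi=1+m_\kappa$. Since $u_+-\kappa m_\kappa=\cL m_\kappa$, we obtain
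\begin{equation}\label{meq}
\partial_tm_\kappa=i\partial_x^2m_\kappa+2\partial_x\cL m_\kappa+2(\partial_xu_+)m_\kappa .
\end{equation}

We have $|\int u|f|^2|\lesssim\|u\|_{H^s}\|f\|_{H^{1/2}}^2$. So $\cL=\cL(t)$ is self-adjoint, $\cL\ge-\frac12$, and $\langle(\cL+1)f,f\rangle\sim\|f\|^2_{H^{1/2}}$. For bounded $F$, the operator $F(\cL)$ therefore acts on $H_+^{-1/2}$ with norm $O(\sup|F|)$. Let $w_F(t,\xi)$ be the Fourier transform of $F(\cL(t))u_+(t)$, and fix $K$. For $F(\lambda)=(\lambda+\kappa)^{-1}$, equation \eqref{meq} says that, in $L^2(0,K)$,
\begin{equation}\label{wF}
w_F(t)-w_F(0)=\int_0^t\Big(-i\xi^2w_F+2i\xi\,w_{\lambda F}+\frac i\pi(\xi\hat u_+)*w_F\Big)dt' .
\end{equation}
This identity is linear in $F$ and continuous for the norm $\sup|(\lambda+1)F|$. The functions $(\lambda+1)/(\lambda+\kappa)$, $\kappa\ge1$, span a dense subspace of $C([-\frac12,+\infty])$, because a finite measure is determined by its mass and its Stieltjes transform. Hence \eqref{wF} holds for all Schwartz functions $F$.

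Let $w(t,y,\xi)$ be $w_F$ for $F(\lambda)=e^{iy\lambda}$. It is bounded, and continuous in $y\in\R$, with values in $L^2(0,K)$. Also $w(t,0,\cdot)=\hat u_+(t)$. Testing in $y$, we see that \eqref{wF} is the weak form, initial value included, of
\[
(\partial_t-2\xi\partial_y+i\xi^2)\,w(t,y,\xi)=\frac i\pi\int_0^\xi\eta\,w(t,0,\eta)\,w(t,y,\xi-\eta)\,d\eta .
\]
Let $w^1,w^2$ come from two admissible functions with the same datum. They agree at $t=0$. Set $D(t)=\sup_y\|(w^1-w^2)(t,y)\|_{L^2(0,K)}$. By Cauchy-Schwarz, the right sides of their equations differ by at most $C_KD(t)$ at every point of $\R_y\times(0,K)$. We integrate the equation for $w^1-w^2$ along characteristics. For almost every $t$ this gives
\[
D(t)\le K^{\frac12}\|(w^1-w^2)(t)\|_{L^\infty(\R\times(0,K))}\le C_K'\Big|\int_0^tD(t')\,dt'\Big| .
\]
So $D=0$ almost everywhere. Taking $y=0$ and letting $K\to\infty$, we conclude by weak continuity.
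\end{proof}

\subsection{A criterion for admissibility}
\begin{proposition}\label{prop:crit}
Let $I$ be an open interval, and let $u:I\to H^s$ be weakly continuous with $\sup_I\|u\|_{H^s}\le\e_*$. Let $p\in\{2,3\}$ and $p'=p/(p-1)$. Suppose that there are $u^n,r^n,\tilde r^n\in C_b^\infty(I\times\R)$ with $\BO(u^n)=\partial_xr^n+\tilde r^n$, such that
\begin{itemize}
\item $\sup_I\|u^n\|_{H^s_\ul}\lesssim\e_*$, the sequence $u^n$ is bounded in $L^p_\ul$, and $u^n\to u$ in $L^2_\loc$;
\item $r^n$ and $\tilde r^n$ are bounded in $L^{p'}_\ul$ and tend to $0$ in $L^{p'}_\loc$.
\end{itemize}
Then $u$ is admissible.
\end{proposition}

\begin{proof}
The hypotheses are inherited by $u^{[1/\kappa]}$, so we only treat $\kappa=1$. Let $\cU_1(v^n)=u^n$ and $\cU_1(v)=u$. Along a subsequence, Lemma \ref{lem:gauge} gives $v^n(t)\to v(t)$ boundedly and locally uniformly, for almost every $t$. By \eqref{kernel}, $\cR_1(v^n)\to\cR_1(v)$ in $\mathcal D'$. We show that the limit is zero.

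By \eqref{E}, $v_x^n=\partial_x(1+\Lambda)^{-1}(u^n+\cE^n)$. The operator $\partial_x(1+\Lambda)^{-1}$ is a singular integral whose kernel is integrable at infinity, so it is bounded on $L^p_\ul$. By \eqref{Gammabound}, $\|\cE^n\|_{L^p_\ul}\lesssim\e_*(\|v^n_x\|_{L^p_\ul}+1)$. Hence $v_x^n$ is bounded in $L^p_\ul$.

Fix $0<\alpha<\nu$. Let $C^\alpha_*$ have the norm $\sup_{j\in\mathbb Z}\langle j\rangle^2\|k\|_{C^\alpha[j,j+2]}$, and define $C_*^{1+\alpha}$ likewise. The kernels of $\Lambda$ and $(1+\Lambda)^{-1}$, with their derivatives, are $O(x^{-2})$ at infinity. By the Schauder estimates, $1+\Lambda$ is thus an isomorphism from $C_*^{1+\alpha}$ to $C_*^\alpha$. Between these spaces, $A_{v^n}-(1+\Lambda)$ has norm $O(\e_*)$. This follows from the last expression in \eqref{A} and, for $|y|,|y'|\le1$, from the bounds
\begin{gather*}
|\delta_y\rho|\lesssim\e_*|y|^\nu,\qquad|\delta_{y'}\delta_y\rho|\lesssim\e_*|y'|^\alpha|y|^{\nu-\alpha},\\
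|\delta_yk|+|y'|^{-\alpha}|\delta_{y'}\delta_yk|\lesssim|y|\langle x\rangle^{-2}\|k\|_{C_*^{1+\alpha}} .
\end{gather*}
Given $\varphi\in C_c^\infty(I\times\R)$, we can therefore solve $A_{v^n}k^n=\varphi$ at each time, with $|k^n|+|k^n_x|\lesssim\langle x\rangle^{-2}$ uniformly. The function $k^n$ vanishes for $t$ outside a fixed compact interval $I'\subset I$. By Lemma \ref{lem:identity} and the symmetry of $A_v$,
\[
\Big|\iint\varphi\,\cR_1(v^n)\Big|=\Big|\iint k^ne^{v^n}(\partial_xr^n+\tilde r^n)\Big|\lesssim\int_{I'}\!\int\frac{(1+|v^n_x|)(|r^n|+|\tilde r^n|)}{\langle x\rangle^2}\,dx\,dt .
\]
This tends to zero, by H\"older's inequality on unit squares and dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{th:un}}
\emph{Global solutions.} Suppose first that $u$ is a weak solution on $\R$ which belongs to $Z$. Lowering $s$, we have $u\in Z^s_\theta\cap L^\infty H^s$ for some $\theta$. By \eqref{scaling} and Lemma \ref{lem:Z}, we may assume that both norms are as small as we like. Let $\delta=\nu/3$ and $\gamma=\delta/2$. Define $a,b,h,g$ by \eqref{data}, and let $c=b+\cT(a^2)$. By \eqref{linear}, $(h,g)$ is small in $W^{2\delta}\times E_0^{2\delta}$. Since $c=g+\Psi(a,b)$, Proposition \ref{prop:multi} shows that $(a,c)$ is a small solution of \eqref{system} in $W^\delta\times E^\delta$.

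By the same proposition, for small data \eqref{system} is a fixed point problem for a contraction on a small ball of $W^\delta\times E^\delta$. Its solution is a Lipschitz function of $(h,g)\in W^\delta\times E_0^\delta$. For dyadic $n$, let $(a^n,c^n)$ be the solution with data $(\Delta_{\le n}h,\Delta_{\le n}g)$, and let $u^n=a^n+c^n-\cT((a^n)^2)$. The data converge in $W^\delta\times E^\delta_0$. Hence $a^n\to a$ and $u^n\to u$ in $Y^\delta\subset L^2_\ul$.

The truncated data belong to $W^d\times E^d_0$ for every $d$. Using the gain $\e_0$ repeatedly, we find $u^n\in Y^d$ for every $d$, so $u^n\in C_b^\infty$. By \eqref{energy}, $u^n$ is uniformly small in $L^\infty H^{s_1}_\ul$, where $s_1=(\delta-1)/2\in(-\frac12,s)$. From \eqref{system2} and \eqref{data},
\[
\BO(u^n)=\partial_x\cG(\Delta_{\le n}u-u^n)+\cD(\Delta_{\le n}a-a^n).
\]
Both differences tend to $0$ in $Y^\delta$. Write $\cD=(1-\partial_x^2)\langle D_x\rangle^{\gamma-1}$. Since $\gamma<\delta$, the operators $\langle D_x\rangle^{\gamma-1}$ and $\partial_x\langle D_x\rangle^{\gamma-1}$ map $Y^\delta$ to $L^2_\ul$. Thus $\BO(u^n)=\partial_xr^n+\tilde r^n$ with $r^n,\tilde r^n\to0$ in $L^2_\ul$. Proposition \ref{prop:crit}, with $p=2$ and exponent $s_1$, shows that $u$ is admissible. So is $S(t)u(0)$, and the two agree by Proposition \ref{prop:adm}.

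\emph{The general case.} Let $u$ be as in the theorem, and let $0<t_1<t_2<T$. Extend $u|_{[t_1,t_2]}$ by $S(t-t_1)u(t_1)$ for $t<t_1$, and by $S(t-t_2)u(t_2)$ for $t>t_2$. The extension is weakly continuous, so by Theorem \ref{th:ex} it is a weak solution on $\R$. It belongs to $Z$ by Theorem \ref{th:ex} and Lemma \ref{lem:Z}(i). By the first part, $u(t)=S(t-t_1)u(t_1)$ on $[t_1,t_2]$.

Now rescale so that $\sup_{[0,T]}\|u\|_{H^s}\ll\e_*$. Then $u$ is admissible on each $[t_1,t_2]$, hence on $[0,T]$. Proposition \ref{prop:adm} gives $u(t)=S(t)u(0)$. \qed

\section{Uniqueness for weak $L^2$ solutions}
\begin{proof}[Proof of Theorem \ref{th:L3}]
Rescale so that $\sup_{[0,T]}\|u\|_{H^s}\ll\e_*$. Let $\eta_n$ be a compactly supported mollifier on $\R^2$, and let $I\Subset(0,T)$ be open. For large $n$, the function $u^n=\eta_n*u$ satisfies
\[
\BO(u^n)=\partial_xr^n\quad\text{on }I\times\R,\qquad r^n=(u^n)^2-\eta_n*(u^2).
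\]
The sequence $r^n$ is bounded in $L^{3/2}_\ul$ and tends to $0$ in $L^{3/2}_\loc$. By Proposition \ref{prop:crit} with $p=3$, $u$ is admissible on $I$, hence on $[0,T]$. We conclude by Proposition \ref{prop:adm}.
\end{proof}

Ginibre and Velo \cite{GV} constructed weak solutions with $L^2$ data by compactness, using a local gain of half a derivative. This gain is enough for uniqueness.

\begin{corollary}
Let $u\in L^\infty((0,T);L^2)$ be a distributional solution of \eqref{bo} such that
\[
\sup_{x_0\in\R}\int_0^T\|u(t)\|^2_{H^{1/2}(x_0,x_0+1)}\,dt<\infty .
\]
Then $u(t)=S(t)u_0$. In particular $u\in C([0,T];L^2)$, and its $L^2$ norm is conserved.
\end{corollary}

\begin{proof}
By the equation, $u_t\in L^\infty H^{-2}$, so $u$ is weakly continuous in $L^2$. On a unit interval, $\|u\|_{L^3}^3\lesssim\|u\|_{L^2}^2\|u\|_{H^{1/2}}$. Thus Theorem \ref{th:L3} applies.
\end{proof}

\appendix
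\section{Multilinear estimates}
\subsection{Products of dyadic blocks}
In this subsection all norms are global, and $\|\cdot\|_p$ is the norm of $L^p(\R^2)$. A function has \emph{frequency} $N$ if $1+\varrho\sim N$ on its spectrum. The sign $\lessapprox$ allows the loss of an arbitrarily small power of the largest frequency present. Sums over dyadic parameters below that frequency, or below its square, are therefore harmless. The estimates below follow from Bernstein's inequality when all frequencies are bounded, and we omit that case.

A function of frequency $N$ is
\begin{itemize}
\item a \emph{wave} $a$ if $\|(|\sigma|/N+N^\gamma)^{1/2}\hat a\|_2\lessapprox1$ and, unless $N\lesssim1$, its spectrum lies in $\{|\sigma|\le30\xi^2/N_0\}$;
\item of \emph{type B} if $\|b\|_3\lessapprox1$ and $\|1_{|\sigma|\le\theta N^2/8}\,\hat b\|_2\lessapprox N^{-1/2}$;
\item of \emph{type E} if $\|P_Kc\|_2\lessapprox K^{1/2}N^{-1}$ for all $K$;
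\item of \emph{type F} if $\|P_KF\|_2\lessapprox K^{-1/2}N$ for all $K$.
\end{itemize}
We use the last three names also for dyadic sums of such functions. Type E implies type B, and $\cT$ maps type F to type E. If $c$ is of type E and $F$ of type F, then $|\int cF|\lessapprox1$. The bound $\|F\|_2\lessapprox N^{1/2}$ implies type F.

Let $a,a'$ be waves of frequencies $N,N'$, and let $a^{\ge L}$ be the part of $a$ where $|\sigma|\gtrsim L$. Writing waves as superpositions of modulated free solutions, we obtain from the Strichartz and smoothing estimates
\begin{equation}\label{w1}
\|a\|_2+\|a\|_{L^\infty_xL^2_t}\lessapprox1,\qquad\|a\|_6+\|a\|_{L^\infty_tL^2_x}\lessapprox N^{\frac12},\qquad\|a^{\ge L}\|_2\lessapprox(N/L)^{\frac12}.
\end{equation}
In the same way, the bilinear $L^2$ identity for free solutions (\cite{OT}, \cite[Section 2]{BP}) gives
\begin{align}
\|aa'\|_2&\lessapprox(NN'/M)^{\frac12}&&\text{if }\big||\xi|-|\xi'|\big|\gtrsim M\gg1\text{ on the spectra},\label{w2}\\
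\|P_K(a\overline{a'})\|_2&\lessapprox(NN'/K)^{\frac12}&&\text{if }\xi,\xi'\ge1\text{ on the spectra}.\label{w3}
\end{align}
(For $K=1$, \eqref{w3} follows from \eqref{w1} and Bernstein's inequality.) In case \eqref{w2} we call the pair \emph{transversal at scale $M$}. Bernstein's inequality in time gives
\begin{equation}\label{w4}
\|\Delta_R(a^{\ge KN}a')\|_2\lesssim R\,\|a^{\ge KN}\|_2\|a'\|_{L^\infty_xL^2_t}\lessapprox RK^{-\frac12},\qquad\|\Delta_R(aa')\|_2\lessapprox R .
\end{equation}
The definition of a wave depends only on $|\hat a|$. In integrals of waves we may therefore take Fourier transforms nonnegative and bound multipliers pointwise. We may also cut the frequency ranges into boundedly many intervals.

Let $a,a'$ be waves of frequencies $M\ge M'$. We call $(K,R)$ \emph{regular} for this pair if $M'\sim M$ and $R^2\gtrsim KM$, with suitable fixed constants. In that case the kernel of $P_K\Delta_R\cT$ has $L^1$ norm $O(1/M)$.

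\begin{lemma}\label{lem:pair}
If $(K,R)$ is not regular, then $G=P_K\Delta_R(aa')$ is of type F. In all cases $\cT G$ is of type B and $\|\cT G\|_{L^\infty_tL^2_x}\lessapprox K^{1/2}$.
\end{lemma}

\begin{proof}
If $M'\ll M$, then $R\sim M$ and $\|G\|_2\lessapprox M'^{1/2}$ by \eqref{w2}. Suppose that $M'\sim M$ and $R^2\ll KM$. If $K=1$, use the second bound in \eqref{w4}. Otherwise $K\lesssim R\ll M$, so $\xi$ and $\xi'$ have opposite signs and $|\omega(\xi)+\omega(\xi')|\sim KM\gg|\tau+\tau'|$. One factor then has $|\sigma|\gtrsim KM$, and the first bound in \eqref{w4} applies. In these cases $\cT G$ is of type E, which implies the remaining claims.

Now let $(K,R)$ be regular. By \eqref{w1},
\[
\|\cT G\|_3\lesssim M^{-1}\|a\|_6\|a'\|_6\lessapprox1,\qquad\|\cT G\|_{L^\infty_tL^2_x}\lesssim M^{-1}K^{\frac12}\|aa'\|_{L^\infty_tL^1_x}\lessapprox K^{\frac12}.
\]
It remains to consider the part of $\cT G$ where $|\sigma|\le\theta R^2/8$. There $K\sim R$, so $R\sim M$ by regularity. If $\xi\xi'<0$, the moduli of $\xi$ and $\xi'$ differ by about $K$. If $\xi\xi'>0$, then $\xi^2+\xi'^2\ge\frac9{10}(\xi+\xi')^2$, so the ratio $\xi/\xi'$ stays away from $1$. In both cases the pair is transversal at scale $M$. By \eqref{w2}, this part has $L^2$ norm $\lessapprox M^{-1}M^{1/2}$.
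\end{proof}

\begin{lemma}\label{lem:F}
If $a$ is a wave and $b,b'$ are of type B, then $ab$ and $bb'$ are of type F.
\end{lemma}

\begin{proof}
By Bernstein's inequality, $\|\Delta_R(bb')\|_2\lesssim R^{1/2}\|bb'\|_{3/2}\lessapprox R^{1/2}$. Let $M$ be the frequency of $a$. If $R\gtrsim M$, we use $\|ab\|_2\le\|a\|_6\|b\|_3\lessapprox M^{1/2}$. If $R\ll M$, only the part $\tilde b$ of $b$ with frequency $\sim M$ and $|\sigma|\le C(M^2/N_0+RM)$ contributes, where $C$ is an absolute constant. Since $N_0\gg1/\theta$, we have $\|\tilde b\|_2\lessapprox M^{-1/2}$. As in \eqref{w4}, $\|\Delta_R(a\tilde b)\|_2\lessapprox RM^{-1/2}\le R^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:odd}
{\rm(i)} For three waves, $|\int a_1a_2a_3|\lessapprox1$.

{\rm(ii)} Let $a$ be a wave. Suppose that each of $b,b'$ is either of type E, or is $\cT$ applied to a product of two waves. Then $|\int abb'|\lessapprox1$.
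\end{lemma}

\begin{proof}
(i) Order the frequencies so that $N_1\sim N_2\gtrsim N_3$. If $N_3\lesssim1$, use $\|a_1\|_2\|a_2\|_2\|a_3\|_\infty$. Otherwise $|\sigma_1+\sigma_2+\sigma_3|=|\sum\omega(\xi_j)|$ is twice the product of the two smallest $|\xi_j|$. Since $|\sigma_j|\le30\xi_j^2/N_0$, this forces $N_3\ll N_1$ and, say, $|\sigma_1|\gtrsim N_1N_3$. The integral is then bounded by $\|a_1^{\ge N_1N_3}\|_2\|a_2a_3\|_2\lessapprox N_3^{-1/2}N_3^{1/2}$.

(ii) Both $b$ and $b'$ are of type B. If one of them is of type E, Lemma \ref{lem:F} applies. By Lemma \ref{lem:pair}, we are left with the case where both are regular blocks. Let the two pairs of waves have frequencies $\sim M_1$ and $\sim M_2$, with $M_1\ge M_2$. The frequency of $a$ is then $N\lesssim M_1$. The five frequencies $\xi_j$ sum to zero. Since five is odd, two of their moduli differ by $\gtrsim M_1$. We use \eqref{w2} for these two waves and $L^6$ for the other three. This gives the bound
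\[
(M_1M_2)^{-1}\,M_1^{-\frac12}\,M_1M_2N^{\frac12}\lesssim1.\qedhere
\]
\end{proof}

The next lemma contains the cancellation mentioned in the introduction.

\begin{lemma}\label{lem:four}
For four waves,
\[
\Big|\int\cT(a_1a_2)a_3a_4+\cT(a_1a_3)a_2a_4+\cT(a_2a_3)a_1a_4\Big|\lessapprox1 .
\]
\end{lemma}

\begin{proof}
The form is symmetric in the four waves, since the symbol of $\cT$ is even. Let $M$ be the largest frequency, let $r_1\le\dots\le r_4$ be the moduli $|\xi_j|$ in increasing order, and let $\eta>0$ be a small absolute constant.

\emph{The region where $r_3-r_1$ and $r_4-r_2$ both exceed $\eta r_4$.} Here the waves form two pairs which are transversal at scale $M$. We bound each of the three terms separately, say the first, and decompose $\cT$ into blocks $(K,R)$. If $(K,R)$ is regular for neither $(a_1,a_2)$ nor $(a_3,a_4)$, Lemma \ref{lem:pair} gives the bound $KR^{-2}(RK^{-1/2})^2=1$. Otherwise the multiplier is $O(1/M')$, where $M'=\min(\max(N_1,N_2),\max(N_3,N_4))$. Two applications of \eqref{w2} then give the bound $(M'M)^{-1}\prod N_j^{1/2}\le1$.

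\emph{The remaining region.} Here three moduli equal some $r\sim M$ up to $O(\eta M)$. The fourth is then close to $r$ or to $3r$. The value $3r$ is impossible, because the time frequencies sum to zero and would have sizes close to $9r^2,r^2,r^2,r^2$. So all four moduli are close to $r$, and two of the frequencies are positive.

By symmetry we may write the frequencies as $(\tau_1,\xi_1)$, $-(\tau_2,\xi_2)$, $(\tau_3,\xi_3)$, $-(\tau_4,\xi_4)$, with $\xi_j>0$ and $\tau_j=\xi_j^2+\sigma_j$. Accordingly we write the factors as $a_1,\bar a_2,a_3,\bar a_4$. Set
\[
\alpha=\xi_1-\xi_2=\xi_4-\xi_3,\qquad\beta=\xi_1-\xi_4=\xi_2-\xi_3,\qquad|\alpha|+|\beta|\lesssim\eta M .
\]
The multiplier of the form is
\[
\cT(\tau_1+\tau_3,\xi_1+\xi_3)+\cT(\tau_1-\tau_2,\alpha)+\cT(\tau_1-\tau_4,\beta).
\]
The first term is
\begin{equation}\label{harm}
\frac{\xi_1+\xi_3}{-2\xi_1\xi_3+\sigma_1+\sigma_3}=-\frac1{\xi_1}+O\Big(\frac{|\alpha|+|\beta|}{M^2}+\frac{|\sigma_1|+|\sigma_3|}{M^3}\Big).
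\end{equation}
For the second, let $\mu=M+\min(|\sigma_1-\sigma_2|,|\sigma_3-\sigma_4|)$. We have
\[
\tau_1-\tau_2=\alpha(\xi_1+\xi_2)+\sigma_1-\sigma_2=\alpha(\xi_3+\xi_4)+\sigma_4-\sigma_3,
\]
and hence
\[
\tau_1-\tau_2-\omega(\alpha)=2\alpha\xi_1+O\big(|\alpha|(|\alpha|+|\beta|)+\mu\big).
\]
If $\mu\le\eta\langle\alpha\rangle M$, then $|\alpha|\gg1$ and the main term dominates. It is much larger than $\alpha^2$ and than $N_0^2$, so $\vartheta(\tau_1-\tau_2,\alpha)=0$. If $\mu>\eta\langle\alpha\rangle M$, then $1/\xi_1\lesssim\mu/(\langle\alpha\rangle M^2)$. Thus, in both cases,
\begin{equation}\label{mean}
\Big|\cT(\tau_1-\tau_2,\alpha)-\frac1{2\xi_1}\Big|\lesssim\frac{|\alpha|+|\beta|}{M^2}+\frac\mu{\langle\alpha\rangle M^2}+|\cT(\tau_1-\tau_2,\alpha)|\,1_{\mu>\eta\langle\alpha\rangle M}.
\end{equation}
The third term satisfies the same bound with the indices $2$ and $4$ exchanged. The main terms $-\frac1{\xi_1}$, $\frac1{2\xi_1}$, $\frac1{2\xi_1}$ cancel. Up to symmetry, four errors remain. We localize to $\langle\alpha\rangle\sim K$.
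\begin{itemize}
\item The error $|\alpha|/M^2$ contributes $KM^{-2}\|P_K(a_1\bar a_2)\|_2\|P_K(a_3\bar a_4)\|_2\lessapprox1$, by \eqref{w3}.
\item The error $|\sigma_1|/M^3$, with $\langle\sigma_1\rangle\sim L\lesssim M^2$, contributes $LM^{-3}(M/L)^{1/2}M^{3/2}\lesssim1$. Here we put $a_1$ in $L^2$ and the other waves in $L^6$.
\item For the error $\mu/(KM^2)$, let $\mu\sim L\ge M$. Each of the pairs $(a_1,a_2)$ and $(a_3,a_4)$ has a factor whose relevant part has $L^2$ norm $\lessapprox(M/L)^{1/2}$. Put the other factor in $L^\infty_tL^2_x$ and use Bernstein's inequality in $x$. Each localized product then has $L^2$ norm $\lessapprox M(K/L)^{1/2}$, and the contribution is $\lessapprox1$.
\item For the last error in \eqref{mean}, each pair has a factor with $|\sigma|\gtrsim KM$. By \eqref{w4}, the block $(K,R)$ of $\cT$ contributes $KR^{-2}(RK^{-1/2})^2=1$.\qedhere
\end{itemize}
\end{proof}

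\subsection{Proof of Proposition \ref{prop:multi}}
Substitute $b=c-\cT(a^2)$ in $\Phi$. Each of the three maps is then a sum of multilinear expressions of degrees $2$ to $5$. For the term $a\,\cT(a^2)$ we use the symmetric trilinear form. Decompose every argument into dyadic pieces, of frequencies $N_1\ge N_2\ge\cdots$, and let $N\lesssim N_1$ be the output frequency. Normalize each piece to have norm $1$ in its space with $d=0$. We claim that the output block, measured in its space with exponent $0$, has norm
\begin{equation}\label{claim}
\lessapprox1\quad\text{in all cases},\qquad\lesssim N_1^{-\gamma/4}\quad\text{if }N_2\le N_1^{\gamma/100}.
\end{equation}
Restoring the weights multiplies these bounds by at most $N_1^{-d}N_2^{-\delta}$. The result is then $\lessapprox N_1^{-d-2\e_0}$, and summation over the dyadic frequencies gives the mapping properties.

\emph{The second bound in \eqref{claim}.} Here $N\sim N_1$. The highest piece has $L^2_\ul$ norm $\lesssim1$. The others, at most four in number, are $\lessapprox N_2$ in $L^\infty$. Since $\cT$ has an integrable kernel, the expression inside the outermost operator has $L^2_\ul$ norm $\lesssim N^{\gamma/20}$. At frequency $N$, the operator $(\Box+\cD)^{-1}\partial_x\cP$ maps $L^2_\ul$ to $W^0$ with norm $O(N^{-\gamma/2})$. The operator $\cT$ maps $L^2_\ul$ to $E^0\subset B^0$ with norm $O(N^{-1/2})$. The bound follows.

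\emph{Reduction of the first bound to global norms.} Fix a small $\e>0$ and a unit square, centered at the origin by translation invariance. Let $k$ be large depending on $\e$. Choose a Schwartz function $\chi$ on $\R^2$, with spectrum in the unit ball, such that $\chi(z)=1+O(|z|^k)$. All the multipliers involved, including those in the output norm, can be cut off to $\varrho\lesssim N_1$. Their kernels are then $O_l(N_1^C\langle z\rangle^{-l})$ for every $l$, with $C$ independent of $l$. This is where the smoothness of $\omega$ is used. So multiplying every argument by $\chi(z/N_1^\e)$ changes the output on our square by $O(N_1^{-100})$.

This multiplication enlarges spectra by $O(1)$, so at frequency $N_j$ it changes $\sigma$ by $O(N_j)$. Up to factors $N_1^{C\e}$, it therefore turns normalized pieces of $W^0$, $B^0$, $E^0$ into waves, functions of type B and functions of type E respectively. It now suffices to prove the bound in global norms.

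\emph{The global bound.} For $\cT(a^2)$ this is Lemma \ref{lem:pair}, and for $\Psi$ it is Lemma \ref{lem:F}. For $\Phi$, by duality, we must bound the integral of the bracket against a wave $\zeta$ of frequency $N$. This integral is
\[
\int a^2\zeta-2\int\cT(a^2)a\zeta+\int b^2\zeta-4\int ab\,\cT(a\zeta)-2\int b^2\,\cT(a\zeta)+2\int ga\zeta,
\]
where different occurrences of a letter stand for different dyadic pieces. Each $b$ is either of type E or is $\cT$ applied to a product of two waves. The first term is bounded by Lemma \ref{lem:odd}(i), and the second by Lemma \ref{lem:four}. The third and fourth are bounded by Lemma \ref{lem:odd}(ii). The fifth is the integral of three functions of type B, so H\"older's inequality applies. In the last term $g$ has spectrum in $\{|\xi|\le2\}$, so $\|g\|_2\lessapprox1/R$ if its frequency is $R$. The second bound in \eqref{w4} then applies. This proves \eqref{claim}.

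Finally we prove \eqref{energy}. By \eqref{w1}, Bernstein's inequality and Lemma \ref{lem:pair}, each block $P_K\Delta_R$ of a normalized piece of $a$, of $c$ or of $\cT(a^2)$ has norm $\lessapprox K^{1/2}$ in $L^\infty_tL^2_x$ after localization. Restoring the weights, its norm in $L^\infty_tH_\ul^{(\delta-1)/2}$ is $\lessapprox K^{\delta/2}N_1^{-\delta}$. This is summable, since $K,R\lesssim N_1$. \qed

\end{document}
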